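\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\In}{\operatorname{in}}
\newcommand{\Out}{\operatorname{out}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\flow}{\rightsquigarrow}

\begin{document}

\noindent{\large\bf The Query Complexity of Unitary Transposition}\\[2ex]
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\parbox{.85\textwidth}{{\bf Abstract.} Using the branching of Hermitian
Young operators we construct a circuit which implements the transpose of an
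unknown $d$-dimensional unitary, exactly and deterministically, with
$d\log_2 d+O(d)$ calls to that unitary. We prove that $\Omega(d\log d)$ calls
are necessary even for constant fidelity. The best previous bounds were
$O(d^2)$ and $\Omega(d)$.}

\section{Introduction}

Hermitian Young operators split a tensor power of $V=\C^d$ into mutually
orthogonal irreducible representations of $\mathrm U(d)$. Keppeler and
Sjödahl \cite{KS} obtain them one box at a time. Their construction rests on
the observation that, once the first $m-1$ factors have been projected onto
an irreducible subspace, every representation occurs at most once, so that
Schur's lemma determines the next projector. The step can be undone by
tracing out the last factor, which returns an explicit multiple of the
previous projector.

A quantum circuit with access to an unknown gate $U\in\mathrm U(d)$ also
builds up a tensor power of $U$ one factor at a time. A basic question about
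such circuits is how many calls, or queries, they need in order to apply the
complex conjugate $\overline U$, the inverse $U^{-1}$ or the transpose
$U^\top$ to an input state. The answer tells us at which cost one type of
black-box access can be simulated by another.

For two of these three tasks the order of growth is known. Exact complex
conjugation takes $d-1$ queries \cite{MSM,QDSSM}. Inversion can be done
exactly with about $\frac\pi2d^2$ queries \cite{CMLZW}. It requires $d^2$
queries in the exact case \cite{OYM} and $\Omega(d^2)$ queries if a constant
error is allowed \cite{CYZ}.

For transposition the best general algorithm has been a variant of the
inversion algorithm of Ref.~\cite{CMLZW}, again with about $\frac\pi2d^2$
queries. Odake, Yoshida and Murao \cite{OYM} prove a lower bound of $d+3$ for
exact circuits with $d\geq3$ and ask for protocols which attain it. Chen, Yu
and Zhang \cite{CYZ} obtain $\Omega(d)$ for constant error, and they too
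point out the gap between the linear and the quadratic bound. Recent progress
concerns $d=3$, for which a circuit with seven queries was found numerically
by Grinko, Yoshida, Murao and Ozols \cite{GYMO} and analytically by
Y.-A.~Chen \cite{Chen}.

Theorem~\ref{thm:main} below closes the gap and shows that neither of the
known bounds is tight. The query complexity of transposition is of order
$d\log d$, both for exact circuits and for any fixed positive fidelity.
Conjugation, transposition and inversion thus have three different orders of
growth. For the proof we apply the one-box step of Ref.~\cite{KS} to both
sides of $U$ at once. This identifies circuits with flows on Young diagrams
with one marked box. The task is to move the mark from the bottom row to the
top row. One additional column costs $d$ queries, and it can multiply the
distance of the mark from the bottom by a constant factor, which is the
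origin of the logarithm.

Symmetry has been used for these problems before. It reduces the relevant
semidefinite programs \cite{YSM,GO}, and it leads to descriptions of circuits
and of random oracles by Clebsch--Gordan transforms \cite{GYMO,GY}. Young's
orthogonal form enters the lower bound of Ref.~\cite{CYZ}, and covariant
families labeled by two representations are used for $d=3$ in
Ref.~\cite{Chen}. Our flows belong to this line of work. The main new
ingredients are an explicit family of exact flows in two columns and a weight
which no flow can increase. The latter is in the spirit of the multiplicative
adversary method \cite{Spa}.

Section~\ref{sec:young} collects the facts about Young operators which we
need. In Sec.~\ref{sec:circuits} we translate between circuits and flows, and
Sec.~\ref{sec:moving} determines how fast a flow can move the mark. The
theorem and its proof follow in Sec.~\ref{sec:main}, together with an example.
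The calculation for the weight is carried out in the Appendix.

\section{Young operators and branching}
\label{sec:young}

Throughout, $d\geq2$, and Young diagrams have at most $d$ rows. A diagram
$\lambda$ has $|\lambda|$ boxes and the product of its hook lengths is
$h_\lambda$. It labels an irreducible unitary representation
$U\mapsto U_\lambda$ on a space $V_\lambda$ of dimension $d_\lambda$. The
\emph{position} of the box in row $i$ and column $j$ is $d+j-i\geq1$. A
\emph{marked diagram} of size $|\lambda|$ is a pair $(\nu,\lambda)$ in which
$\lambda$ arises from $\nu$ by adding one box, the marked box. We denote the
position of this box by $x(\nu,\lambda)$.

Let $\Theta$ be a standard tableau of shape $\lambda$ with $m$ boxes, and let
$\Theta'$, of shape $\nu$, be obtained by deleting the box containing $m$.
From the conventional Young operator $Y_\Theta$ one defines recursively
$P_\Theta=(P_{\Theta'}\otimes\one)Y_\Theta(P_{\Theta'}\otimes\one)$. These are
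the semi-normal idempotents of Thrall \cite{Thr}. According to Sec.~5 of
Ref.~\cite{KS} they are mutually orthogonal Hermitian projectors which sum to
the identity on $V^{\otimes m}$, the image of $P_\Theta$ is a copy of
$V_\lambda$, and the partial trace over the last factor is
\begin{equation}\label{eq:KS}
  \tr'P_\Theta=x(\nu,\lambda)\,\frac{h_\nu}{h_\lambda}\,P_{\Theta'}\,.
\end{equation}
In particular, $V_\nu\otimes V$ is the orthogonal sum of one copy of
$V_\lambda$ for each marked diagram $(\nu,\lambda)$. We fix isometric
intertwiners $\iota_{\nu\lambda}:V_\lambda\to V_\nu\otimes V$, which are
unique up to phases. Their components
$\iota^i_{\nu\lambda}=(\one\otimes\langle i|)\iota_{\nu\lambda}:
V_\lambda\to V_\nu$ satisfy
\begin{equation}\label{eq:intertwine}
  \iota^i_{\nu\lambda}U_\lambda=\sum_{j=1}^d U_{ij}\,U_\nu\,\iota^j_{\nu\lambda}\,.
\end{equation}

\begin{lemma}\label{lem:schur}
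We have
\begin{equation}\label{eq:schur}
  \sum_i\iota^{i\,\dag}_{\nu\lambda}\iota^i_{\nu\lambda'}
   =\delta_{\lambda\lambda'}\one\,,\qquad
  \sum_i\iota^i_{\nu\lambda}\iota^{i\,\dag}_{\nu'\lambda}
   =\delta_{\nu\nu'}\frac{d_\lambda}{d_\nu}\one\,,\qquad
  \tr\bigl(\iota^{i\,\dag}_{\nu\lambda}\iota^j_{\nu\lambda}\bigr)
   =\delta_{ij}\frac{d_\lambda}{d}\,.
\end{equation}
For fixed $\nu$ the numbers $\pi(\nu,\lambda)=d_\lambda/(d\,d_\nu)$ satisfy
\begin{equation}\label{eq:pi}
  \sum_\lambda\pi(\nu,\lambda)=1\qquad\text{and}\qquad
  \sum_\lambda\frac{\pi(\nu,\lambda)}{x(\nu,\lambda)}\leq\frac1d\,.
\end{equation}
\end{lemma}

\begin{proof}
The two sums in \eqref{eq:schur} are intertwiners between irreducible
representations. The traces are the matrix elements of the intertwiner
$V\to V$ obtained by tracing out $V_\nu$ from
$\iota_{\nu\lambda}\iota_{\nu\lambda}^\dag$. Schur's lemma gives all three
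formulas, with the constants fixed by taking traces.

The first relation in \eqref{eq:pi} counts the dimension of $V_\nu\otimes V$.
The trace of \eqref{eq:KS} yields
$\pi(\nu,\lambda)=x(\nu,\lambda)h_\nu/(d\,h_\lambda)$. Letting $d\to\infty$ in
the first relation we see that the ratios $h_\nu/h_\lambda$ sum to one if the
number of rows of $\lambda$ is unrestricted. For given $d$ they therefore sum
to at most one, which is the second relation.
\end{proof}

A \emph{cell} is a pair of diagrams $\nu\subset\mu$ with $|\mu|=|\nu|+2$. Its
\emph{middle diagrams} are those strictly between $\nu$ and $\mu$, and its
axial distance $r$ is the distance between the positions of the two added
boxes. If these boxes are adjacent then $r=1$ and there is one middle diagram.
Otherwise $r\geq2$ and there are two.

\begin{lemma}[Young's orthogonal form]\label{lem:young}
For every cell $(\nu,\mu)$ there is a unitary matrix $s=s^{\nu\mu}$, indexed by
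the middle diagrams, with $|s_{\lambda\lambda}|=1/r$ and
\begin{equation}\label{eq:young}
  \iota^i_{\nu\lambda}\,\iota^j_{\lambda\mu}
  =\sum_\kappa s_{\kappa\lambda}\,\iota^j_{\nu\kappa}\,\iota^i_{\kappa\mu}
  \qquad\text{for all }i,j\,.
\end{equation}
\end{lemma}

Indeed, the maps $(\iota_{\nu\lambda}\otimes\one)\iota_{\lambda\mu}$ form an
orthonormal basis of the intertwiners $V_\mu\to V_\nu\otimes V\otimes V$, and
$s$ represents the exchange of the last two factors in this basis. By
Schur--Weyl duality it is, up to phases, the classical matrix of the last
adjacent transposition in Young's orthogonal basis, see e.g.\ Ref.~\cite{OV}.

\section{Circuits, marked diagrams and flows}
\label{sec:circuits}

A circuit with $n$ queries is a family of isometries
\begin{equation}\label{eq:circuit}
  C(U)=A_n(\one\otimes U)A_{n-1}\cdots A_1(\one\otimes U)A_0\,:\
  V\to\mathcal H\otimes V\,,
\end{equation}
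where the $A_j$ are isometries independent of $U$. Each query acts on the last
factor of a space $\mathcal H_j\otimes V$, and the ancillas $\mathcal H_j$ and
$\mathcal H$ have arbitrary finite dimensions. By purification this covers all
sequential protocols, including those with intermediate measurements. The
ancilla $\mathcal H$ is discarded at the end. The channel fidelity with
$U^\top$, averaged over the Haar measure, is
\begin{equation}\label{eq:fidelity}
  F=\int\|\xi(U)\|^2\,\ud U\,,\qquad
  \xi(U)=\frac1d\sum_{i,j}\overline{U_{ij}}\,
  (\one\otimes\langle j|)\,C(U)|i\rangle\,.
\end{equation}

For any two diagrams let $H_{\nu\lambda}=\Hom(V_\lambda,V_\nu)$ be the space of
all linear maps, with the Hilbert--Schmidt scalar product. To a marked diagram
we assign the family of maps
\begin{equation}\label{eq:f}
  f_{\nu\lambda}(U):V\to H_{\nu\lambda}\,,\qquad
  f_{\nu\lambda}(U)|i\rangle=\sqrt{d/d_\lambda}\;\iota^i_{\nu\lambda}U_\lambda\,.
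\end{equation}
They are isometries by the third formula in \eqref{eq:schur}. The second
formula and the orthogonality of matrix coefficients give
\begin{equation}\label{eq:orth}
  \int f_{\nu\lambda}(U)f_{\nu'\lambda'}(U)^\dag\,\ud U
  =\delta_{\nu\nu'}\delta_{\lambda\lambda'}\,\frac{d}{d_\nu d_\lambda}\,\one\,.
\end{equation}

For $k\geq0$ and $1\leq\ell\leq d$ let $[k,\ell]$ be the marked diagram
consisting of $k$ columns of height $d$ followed by one column of height
$d+1-\ell$, the lowest box of which is marked. For $\ell=1$ we have
$U_\lambda=(\det U)^{k+1}$, and for $\ell=d$ we have $U_\nu=(\det U)^k$. Hence,
by \eqref{eq:f} and \eqref{eq:intertwine},
\begin{equation}\label{eq:ends}
  f_{[0,1]}(U)=(\det U)\,f_{[0,1]}(\one)\,,\qquad
  f_{[k,d]}(U)=(\det U)^k\,f_{[k,d]}(\one)\,U^\top\,.
\end{equation}
In both cases $\dim H_{\nu\lambda}=d$, so that $f(\one)$ is unitary. Thus
$[0,1]$ describes the input of a circuit and $[k,d]$ the desired output.

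Next we describe a single query. For a cell $(\nu,\mu)$ and middle diagrams
$\lambda,\kappa$ define
$E_{\nu\lambda\mu}:H_{\nu\lambda}\to H_{\nu\mu}\otimes V$ and
$D_{\nu\kappa\mu}:H_{\kappa\mu}\to H_{\nu\mu}\otimes V$ through their components
\begin{equation}
  E^j_{\nu\lambda\mu}M=\sqrt{d_\lambda/d_\mu}\;M\iota^j_{\lambda\mu}\,,\qquad
  D^j_{\nu\kappa\mu}M=\iota^j_{\nu\kappa}M\,.
\end{equation}

\begin{lemma}\label{lem:query}
For a fixed cell the $E_{\nu\lambda\mu}$ are isometries with mutually
orthogonal images, and so are the $D_{\nu\kappa\mu}$. Moreover,
\begin{equation}\label{eq:EE}
  \sum_jE^j_{\nu\lambda\mu}E^{j\,\dag}_{\nu\lambda\mu'}
   =\delta_{\mu\mu'}\frac{d_\lambda}{d_\mu}\one\,,\qquad
  \sum_jD^j_{\nu\kappa\mu}D^{j\,\dag}_{\nu'\kappa\mu}
   =\delta_{\nu\nu'}\frac{d_\kappa}{d_\nu}\one\,,
\end{equation}
and
\begin{equation}\label{eq:query}
  (\one\otimes U)\,E_{\nu\lambda\mu}\,f_{\nu\lambda}(U)
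  =\sum_\kappa s^{\nu\mu}_{\kappa\lambda}\,D_{\nu\kappa\mu}\,f_{\kappa\mu}(U)\,.
\end{equation}
\end{lemma}

\begin{proof}
The adjoints are
$E^{j\,\dag}_{\nu\lambda\mu}M=\sqrt{d_\lambda/d_\mu}\,M\iota^{j\,\dag}_{\lambda\mu}$
and $D^{j\,\dag}_{\nu\kappa\mu}M=\iota^{j\,\dag}_{\nu\kappa}M$. All statements
but the last are therefore instances of the first two formulas in
\eqref{eq:schur}. Apply the left-hand side of \eqref{eq:query} to $|i\rangle$
and take the $j$-th component. By \eqref{eq:intertwine} the result is
\[
  \sqrt{d/d_\mu}\,\sum_kU_{jk}\,\iota^i_{\nu\lambda}U_\lambda\iota^k_{\lambda\mu}
  =\sqrt{d/d_\mu}\;\iota^i_{\nu\lambda}\iota^j_{\lambda\mu}U_\mu\,,
\]
and \eqref{eq:young} turns this into the same component of the right-hand side.
\end{proof}

\begin{definition}[Flow]
A \emph{flow} $c$ assigns to each of finitely many cells $(\nu,\mu)$ a
finite-dimensional Hilbert space $\mathcal K_{\nu\mu}$ and, for each middle
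diagram $\lambda$, a vector $c_{\nu\lambda\mu}\in\mathcal K_{\nu\mu}$. We put
\begin{equation}
  \hat c_{\nu\kappa\mu}=\sum_\lambda s^{\nu\mu}_{\kappa\lambda}c_{\nu\lambda\mu}\,,
  \quad
  \In_c(\nu,\lambda)=\sum_\mu\|c_{\nu\lambda\mu}\|^2\,,\quad
  \Out_c(\kappa,\mu)=\sum_\nu\|\hat c_{\nu\kappa\mu}\|^2\,.
\end{equation}
For finitely supported functions $p,q\geq0$ on marked diagrams we write
$p\flow q$ if $q-p=\Out_c-\In_c$ for some flow $c$.
\end{definition}

A cell thus consumes mass at the marked diagrams $(\nu,\lambda)$ and produces
the same total mass at the marked diagrams $(\kappa,\mu)$. Flows can be
rescaled, and they can be added by taking direct sums in each cell.
Consequently the relation $\flow$ is transitive and compatible with
non-negative linear combinations. We denote unit point masses by $\delta$.

\begin{lemma}\label{lem:flow-to-circuit}
If $\delta_{[0,1]}\flow\delta_{[K,d]}$ with $K\geq1$, then there is a circuit
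with $(K-1)d+1$ queries such that
$C(U)=(\det U)^{K-1}\,|0\rangle\otimes U^\top$ for all $U\in\mathrm U(d)$.
\end{lemma}

\begin{proof}
Let $c$ be the flow, and let $p_m$ be the restriction of
$\delta_{[0,1]}+\Out_c=\delta_{[K,d]}+\In_c$ to size $m$. The two point masses
sit at sizes $d$ and $Kd+1$. The total mass of $\Out_c$ is zero at size $1$,
and at size $m+1$ it equals that of $\In_c$ at size $m$. By induction,
$p_m=0$ for $m<d$, $p_d=\delta_{[0,1]}$, and $p_m$ has total mass one for
$d\leq m\leq Kd+1$. Hence $p_{Kd+1}=\delta_{[K,d]}$. Put
\[
  \Phi_m(U)=\bigoplus_{p_m(\nu,\lambda)>0}\sqrt{p_m(\nu,\lambda)}\,f_{\nu\lambda}(U)\,.
\]
For $d\leq m\leq Kd$ define two maps into
$\bigl(\bigoplus_{|\mu|=m+1}\bigoplus_\nu\mathcal K_{\nu\mu}\otimes
H_{\nu\mu}\bigr)\otimes V$, summand by summand, as
\begin{align*}
  \mathcal E_mM&=p_m(\nu,\lambda)^{-1/2}\sum_\mu
     c_{\nu\lambda\mu}\otimes E_{\nu\lambda\mu}M\,,&M&\in H_{\nu\lambda}\,,\\
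  \mathcal D_mM&=p_{m+1}(\kappa,\mu)^{-1/2}\sum_\nu
     \hat c_{\nu\kappa\mu}\otimes D_{\nu\kappa\mu}M\,,&M&\in H_{\kappa\mu}\,.
\end{align*}
In this range $p_m$ is a restriction of $\In_c$ and $p_{m+1}$ is a restriction
of $\Out_c$. By Lemma~\ref{lem:query} both maps are therefore isometries, and
\[
  (\one\otimes U)\,\mathcal E_m\Phi_m(U)=\mathcal D_m\Phi_{m+1}(U)\,.
\]
We start the circuit with $\mathcal E_df_{[0,1]}(\one)$, apply
$\mathcal E_{m+1}\mathcal D_m^\dag$ between consecutive queries, and end with
$|0\rangle\otimes f_{[K,d]}(\one)^\dag\mathcal D_{Kd}^\dag$. The maps after the
first are isometric on the image of the respective $\mathcal D_m$, which
contains the state. We extend them to isometries, one after the other, by
enlarging the ancillas with summands which the state never enters. The claim
now follows from \eqref{eq:ends}.
\end{proof}

Conversely, every circuit gives rise to a flow, whether it is symmetric or not.
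For a linear map $B$ with domain $H$ we use the normalized norm
$\|B\|^2=\tr(B^\dag B)/\dim H$. We say that a family $\Psi(U)$ of maps on $V$
has \emph{type} $p$ if
\begin{equation}\label{eq:type}
  \Psi(U)=\sum_{(\nu,\lambda)}B_{\nu\lambda}f_{\nu\lambda}(U)
  \qquad\text{with}\qquad\|B_{\nu\lambda}\|^2=p(\nu,\lambda)\,,
\end{equation}
where the sum runs over the marked diagrams of one size and the linear maps
$B_{\nu\lambda}$ do not depend on $U$. By \eqref{eq:orth}, $\Psi$ determines the
$B_{\nu\lambda}$ and thus $p$. Applying a fixed isometry after $\Psi(U)$ does
not change the type.

\begin{lemma}\label{lem:circuit-to-flow}
If $\Psi(U):V\to\mathcal H\otimes V$ has type $p$, supported at size $m$, then
$(\one\otimes U)\Psi(U)$ has a type $q$, supported at size $m+1$, and $p\flow q$.
\end{lemma}

\begin{proof}
Let $\mathcal K_{\nu\mu}=\Hom(H_{\nu\mu},\mathcal H)$ with the normalized norm,
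and fix $(\nu,\lambda)$. By the first formula in \eqref{eq:EE} the map
\[
  \bigoplus_\mu\mathcal K_{\nu\mu}\to\Hom(H_{\nu\lambda},\mathcal H\otimes V)\,,
  \qquad(c_\mu)_\mu\mapsto\sum_\mu(c_\mu\otimes\one)E_{\nu\lambda\mu}\,,
\]
is an isometry. It is onto because $\sum_\mu d_\mu=d\,d_\lambda$. We can thus
write $B_{\nu\lambda}=\sum_\mu(c_{\nu\lambda\mu}\otimes\one)E_{\nu\lambda\mu}$,
which defines a flow with $\In_c=p$. Equation~\eqref{eq:query} gives
\[
  (\one\otimes U)\Psi(U)=\sum_{(\kappa,\mu)}B'_{\kappa\mu}f_{\kappa\mu}(U)\,,\qquad
  B'_{\kappa\mu}=\sum_\nu(\hat c_{\nu\kappa\mu}\otimes\one)D_{\nu\kappa\mu}\,,
\]
and $\|B'_{\kappa\mu}\|^2=\Out_c(\kappa,\mu)$ by the second formula in
\eqref{eq:EE}.
\end{proof}

\section{Moving the marked box}
\label{sec:moving}

We first construct flows which move the mark quickly. For probability
distributions $p,q$ on $\{1,\dots,d\}$ we write $p\to_jq$, and say that $q$ is
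reached in $j$ \emph{rounds}, if
\begin{equation}
  \sum_\ell p(\ell)\,\delta_{[k,\ell]}\ \flow\ \sum_\ell q(\ell)\,\delta_{[k+j,\ell]}
  \qquad\text{for all }k\geq0\,.
\end{equation}
Numbers of rounds add under composition, and $\to_j$ is compatible with convex
combinations. Our aim is to get from $\delta_1$ to $\delta_d$. We write
$p({\leq}\,\ell)$ and $p({\geq}\,\ell)$ for the two tails of $p$, and we say
that $p$ \emph{dominates} $q$ if $p({\leq}\,\ell)\leq q({\leq}\,\ell)$ for all
$\ell$.

\begin{lemma}\label{lem:free}
{\rm(i)} $p\to_1p$ for every $p$. {\rm(ii)} If $p$ dominates $q$ then $p\to_0q$.
\end{lemma}

\begin{proof}
(i) Let $\Omega\in V^{\otimes d}$ be a totally antisymmetric unit vector. The
family $\Omega\otimes f_{[k,\ell]}(U)$ has type $\delta_{[k,\ell]}$. Querying
each of the $d$ factors of $\Omega$ in turn multiplies it by $\det U$. Adding a
full column to $\nu$ and $\lambda$ multiplies both representations by $\det U$,
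so $(\det U)f_{[k,\ell]}(U)$ equals $f_{[k+1,\ell]}(U)$ up to a fixed unitary.
The new family therefore has type $\delta_{[k+1,\ell]}$, and
Lemma~\ref{lem:circuit-to-flow} yields $\delta_\ell\to_1\delta_\ell$.

(ii) For $\ell\geq2$ the marked box of $[k,\ell]$ and the box below it form a
cell with one middle diagram, which converts $\delta_{[k,\ell]}$ into
$\delta_{[k,\ell-1]}$. Hence $\delta_\ell\to_0\delta_{\ell'}$ for all
$\ell'\leq\ell$. If $p$ dominates $q$ then there is a coupling of $p$ and $q$
which is supported on such pairs $(\ell,\ell')$.
\end{proof}

In order to move mass in the other direction we introduce the coordinate
\begin{equation}
  z_\ell=\frac{\ell}{d+1-\ell}\,,
\end{equation}
which increases from $z_1=1/d$ to $z_d=d$. For real $\zeta\in[1/d,d]$ we define
distributions $a_\zeta$ and $b_\zeta$ on $\{1,\dots,d\}$ by
\begin{equation}\label{eq:ab}
  a_\zeta({\leq}\,\ell)=\min\{1,z_\ell/\zeta\}\,,\qquad
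  b_\zeta({\geq}\,\ell)=\min\{1,\zeta/z_\ell\}\,.
\end{equation}
Notice that $a_{1/d}=\delta_1$ and $b_d=\delta_d$.

\begin{lemma}\label{lem:round}
$a_\zeta\to_1b_\zeta$ for all $\zeta\in[1/d,d]$.
\end{lemma}

\begin{proof}
Fix $k$. For $0\leq i\leq j\leq d$ let $\Lambda_{i,j}$ be the diagram with $k$
full columns followed by two columns of heights $d-i$ and $d-j$. For $i<j$
consider the marked diagrams
\[
  \mathsf M_{i,j}=(\Lambda_{i+1,j},\Lambda_{i,j})\,,\qquad
  \mathsf M'_{i,j}=(\Lambda_{i,j},\Lambda_{i,j-1})
\]
and the cell $(\Lambda_{i+1,j},\Lambda_{i,j-1})$, which has axial distance
$r=j-i$. Through its middle diagram $\Lambda_{i,j}$ this cell consumes
$\mathsf M_{i,j}$ and produces $\mathsf M'_{i,j}$. If $r\geq2$ it has the second
middle diagram $\Lambda_{i+1,j-1}$, through which it consumes
$\mathsf M'_{i+1,j}$ and produces $\mathsf M_{i,j-1}$.

We obtain matching amplitudes for all these cells from the classical Helmert
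vectors \cite{Lan}. Let $e_0,\dots,e_d$ be the standard basis of
$\mathbb R^{d+1}$, let $\bar e_{i,j}=(e_i+\dots+e_j)/(r+1)$, and define the unit
vectors
\begin{equation}
  \alpha_{i,j}=\sqrt{\tfrac{r+1}{r}}\,(e_i-\bar e_{i,j})\,,\qquad
  \beta_{i,j}=\sqrt{\tfrac{r+1}{r}}\,(e_j-\bar e_{i,j})\,.
\end{equation}
They satisfy $\alpha_{i,j}\cdot\beta_{i,j}=-1/r$. Given $u\in\mathbb R^{d+1}$,
assign the mass $(\alpha_{i,j}\cdot u)^2$ to $\mathsf M_{i,j}$ and the mass
$(\beta_{i,j}\cdot u)^2$ to $\mathsf M'_{i,j}$. We claim that each cell can
consume and produce exactly these masses.

For $r=1$ this holds since $\beta_{i,j}=-\alpha_{i,j}$. For $r\geq2$ consider
the plane of vectors which are supported on $\{i,\dots,j\}$, are constant on
$\{i+1,\dots,j-1\}$ and have coordinate sum zero. Both
$(\alpha_{i,j},\beta_{i+1,j})$ and $(\beta_{i,j},\alpha_{i,j-1})$ are orthonormal
bases of this plane. They are related by an orthogonal matrix whose diagonal
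entries have modulus $1/r$. Unitary $2\times2$ matrices with entries of the
same moduli differ only by phases of rows and columns, so by
Lemma~\ref{lem:young} this matrix agrees with $s$ up to such phases. We may
therefore take $\mathcal K=\C$ and choose $\alpha_{i,j}\cdot u$ and
$\beta_{i+1,j}\cdot u$, with suitable phases, as the two vectors of the flow.
This proves the claim.

Now add up all cells. Every marked diagram is consumed once and produced once,
except for $\mathsf M_{\ell-1,d}=[k,\ell]$, which is only consumed, and
$\mathsf M'_{0,\ell}=[k+1,\ell]$, which is only produced. Thus
\begin{equation}\label{eq:helmert}
  \sum_{\ell=1}^d(\alpha_{\ell-1,d}\cdot u)^2\,\delta_{[k,\ell]}\ \flow\
  \sum_{\ell=1}^d(\beta_{0,\ell}\cdot u)^2\,\delta_{[k+1,\ell]}\,.
\end{equation}
Let $1\leq L\leq d$ and $u=e_0+\dots+e_{L-1}$. With
$\gamma=L(d+1-L)/(d+1)$ and $z_0=1/z_{d+1}=0$ the non-zero coefficients are
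\begin{align*}
  (\alpha_{\ell-1,d}\cdot u)^2&=\frac{(d+1-L)^2}{(d+1-\ell)(d+2-\ell)}
    =\gamma\,\frac{z_\ell-z_{\ell-1}}{z_L}\,,&\ell&\leq L\,,\\
  (\beta_{0,\ell}\cdot u)^2&=\frac{L^2}{\ell(\ell+1)}
    =\gamma\Bigl(\frac{z_L}{z_\ell}-\frac{z_L}{z_{\ell+1}}\Bigr)\,,&\ell&\geq L\,.
\end{align*}
Dividing \eqref{eq:helmert} by $\gamma$ we obtain the lemma for $\zeta=z_L$.

If $z_L<\zeta<z_{L+1}$, write $1/\zeta=\theta/z_L+(1-\theta)/z_{L+1}$. Then
\[
  a_\zeta=\theta a_{z_L}+(1-\theta)a_{z_{L+1}}\ \to_1\
  \theta b_{z_L}+(1-\theta)b_{z_{L+1}}\,.
\]
The upper tail of the right-hand side equals $1$ for $\ell\leq L$ and
$(\theta z_L+(1-\theta)z_{L+1})/z_\ell$ for $\ell>L$. Since the arithmetic mean
is at least the harmonic mean $\zeta$, it dominates $b_\zeta$, and
Lemma~\ref{lem:free}(ii) applies.
\end{proof}

\begin{corollary}\label{cor:steps}
{\rm(i)} $a_{z_L}\to_5a_{z_{L+1}}$ for $1\leq L<d$.\\
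{\rm(ii)} If $d\geq8$ and $4/d\leq\zeta\leq d/4$, then $a_\zeta\to_1a_{\zeta'}$,
where
\begin{equation}\label{eq:zeta}
  \zeta'=\frac{4(d+2)(d\zeta-1)}{(d+2+\zeta)^2}
  =4\zeta\Bigl(1-\frac1{d\zeta}\Bigr)\Bigl(1+\frac2d\Bigr)^{-1}
   \Bigl(1+\frac{\zeta}{d+2}\Bigr)^{-2}
\end{equation}
satisfies $\frac32\zeta\leq\zeta'\leq d$.
\end{corollary}

\begin{proof}
(i) Put $a=a_{z_L}$ and
$\tau=z_L/z_{L+1}=\frac{L}{L+1}\cdot\frac{d-L}{d+1-L}\geq\frac14$. The
distribution $b_{z_L}$ has mass $1-\tau$ at $L$ and mass $\tau$ above $L$.
Hence $a\to_1(1-\tau)a+\tau\delta_{L+1}$. We repeat this step on the remaining
multiple of $a$, keeping the point mass in place by Lemma~\ref{lem:free}(i),
and find
\[
  a\ \to_j\ (1-\tau)^ja+\bigl(1-(1-\tau)^j\bigr)\delta_{L+1}\,.
\]
The right-hand side dominates $a_{z_{L+1}}=\tau a+(1-\tau)\delta_{L+1}$ as soon
as $(1-\tau)^j\leq\tau$. This holds for $j=5$ because $(3/4)^5<1/4$.

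(ii) The three factors following $4\zeta$ in \eqref{eq:zeta} are at most one,
and they are at least $\frac34$, $\frac45$ and $\frac{16}{25}$, respectively.
This gives the bounds on $\zeta'$. It remains to show that $b_\zeta$ dominates
$a_{\zeta'}$, i.e.\ that
\[
  \frac{\zeta}{z_{\ell+1}}+\frac{z_\ell}{\zeta'}-1\geq0
  \qquad\text{for }1\leq\ell<d\,.
\]
Put $z=z_\ell$, so that $z_{\ell+1}=((d+2)z+1)/(d-z)$. After multiplication by
$(d+2)z+1$ the left-hand side becomes
\[
  \frac{z}{\zeta'}+\Bigl[\frac{d+2}{\zeta'}\,z^2-(d+2+\zeta)\,z+(d\zeta-1)\Bigr]\,.
\]
By the choice of $\zeta'$ the quadratic polynomial in brackets has vanishing
discriminant, and hence it is non-negative.
\end{proof}

Each round thus multiplies $\zeta$ by almost four, except near the two ends.
The next lemma shows that no flow can achieve more than exponential growth,
however many columns it uses simultaneously. It is proven in the Appendix.

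\begin{lemma}\label{lem:limit}
If $\delta_{[0,1]}\flow q$ and $q$ is supported at size $m$, then
\begin{equation}
  \sum_{(\nu,\lambda)}q(\nu,\lambda)\,x(\nu,\lambda)^{1/4}\leq\sqrt3\;\ue^{27m/d}\,.
\end{equation}
\end{lemma}

\section{The query complexity of unitary transposition}
\label{sec:main}

We can now combine the translation of Sec.~\ref{sec:circuits} with the two
estimates for the speed of the mark.

\begin{theorem}\label{thm:main}
Let $d\geq2$.
\begin{enumerate}
\item[\rm(i)] There is a circuit with at most $d\,(\log_2d+34)$ queries which,
for every $U\in\mathrm U(d)$, satisfies $C(U)=|0\rangle\otimes U^\top$ up to a
global phase (exact transposition).
\item[\rm(ii)] Every circuit with $n$ queries and average fidelity $F>0$ with
$U^\top$ satisfies
\begin{equation}\label{eq:lower}
  n\geq\frac{d}{108}\,\ln\frac{dF^4}{9}-d
\end{equation}
(lower bound).
\end{enumerate}
In particular, the minimal number of queries is of order $d\log d$ as
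$d\to\infty$, both for exact transposition and for any fixed fidelity $F>0$.
\end{theorem}

\begin{remark}
Part (ii) still gives $\Omega(d\log d)$ for $F\geq d^{-c}$ with fixed $c<1/4$.
It covers circuits with error at most $\varepsilon<1$, measured by half the
diamond norm, since these have $F\geq1-\varepsilon$. It also covers heralded
protocols which are exact upon success, for which $F$ is at least the success
probability. As in Refs.~\cite{OYM,CYZ} only queries are counted. We do not
bound the number of other gates, nor do we determine the optimal constant in
front of $d\log d$.
\end{remark}

\begin{proof}
(i) By Lemma~\ref{lem:flow-to-circuit} it suffices to show that
$\delta_1\to_K\delta_d$ for some $K$ with $1\leq K\leq\log_2d+34$. Recall that
$\delta_1=a_{z_1}$, and that $a_{z_d}\to_1\delta_d$ by Lemma~\ref{lem:round}.
For $d\leq7$, Corollary~\ref{cor:steps}(i) therefore yields
$K=5(d-1)+1\leq31$.

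Let $d\geq8$. In the same way we have
\begin{equation}\label{eq:slow}
  \delta_1\to_{15}a_{z_4}\qquad\text{and}\qquad a_{z_{d-3}}\to_{16}\delta_d\,.
\end{equation}
Put $\zeta_0=z_4\geq4/d$ and iterate \eqref{eq:zeta}, $\zeta_{j+1}=\zeta_j'$,
up to the first index $J$ with $\zeta_J\geq z_{d-3}$. As $z_{d-3}<d/4$,
Corollary~\ref{cor:steps}(ii) applies at each step. Since $a_{\zeta_J}$
dominates $a_{z_{d-3}}$ we obtain $a_{z_4}\to_Ja_{z_{d-3}}$, and thus $K=J+31$.

The numbers $\zeta_0,\dots,\zeta_{J-1}$ lie in $[4/d,d/4]$, and each is at
least $\frac32$ times its predecessor. Hence $(3/2)^{J-1}\leq d^2/16$, which
implies $J\leq d$, and summing geometric series gives
\[
  \sum_{j<J}\frac1{d\zeta_j}\leq\frac34\,,\qquad
  \sum_{j<J}\frac{\zeta_j}{d+2}\leq\frac34\,.
\]
We insert this into \eqref{eq:zeta}, using $\ln(1+y)\leq y$ as well as
$-\ln(1-y)\leq\frac43y$ for $0\leq y\leq\frac14$, and find
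\[
  \sum_{j<J}\ln\frac{4\zeta_j}{\zeta_{j+1}}\leq1+2+\frac32=\frac92\,.
\]
All terms of this sum are non-negative, so
$d/4\geq\zeta_{J-1}\geq4^{J-1}\ue^{-9/2}\cdot4/d$. Since $\ue^{9/2}<256$ it
follows that $J\leq\log_2d+3$, which proves (i).

(ii) By \eqref{eq:ends} the family $(\det U)\one$ has type $\delta_{[0,1]}$.
Applying Lemma~\ref{lem:circuit-to-flow} to each query we see that
\[
  (\det U)\,C(U)=\sum_{(\nu,\lambda)}B_{\nu\lambda}f_{\nu\lambda}(U)
\]
has a type $q$ supported at size $n+d$, with $\delta_{[0,1]}\flow q$. Let
$B^j_{\nu\lambda}=(\one\otimes\langle j|)B_{\nu\lambda}$. We insert this
expansion into \eqref{eq:fidelity} and use \eqref{eq:intertwine} together with
$\sum_i\overline{U_{ij}}U_{ik}=\delta_{jk}$. This gives
\[
  (\det U)\,\xi(U)=\sum_{(\nu,\lambda)}\frac{T_{\nu\lambda}(U_\nu)}{\sqrt{d\,d_\lambda}}\,,
  \qquad
  T_{\nu\lambda}(M)=\sum_jB^j_{\nu\lambda}\bigl(M\iota^j_{\nu\lambda}\bigr)\,,
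\]
with linear maps $T_{\nu\lambda}:H_{\nu\nu}\to\mathcal H$. By the second
formula in \eqref{eq:schur} the map $M\mapsto(M\iota^j_{\nu\lambda})_j$ is
$\sqrt{d_\lambda/d_\nu}$ times an isometry. Therefore
\[
  \tr\bigl(T_{\nu\lambda}^\dag T_{\nu\lambda}\bigr)
  \leq\frac{d_\lambda}{d_\nu}\tr\bigl(B_{\nu\lambda}^\dag B_{\nu\lambda}\bigr)
  =d_\lambda^2\,q(\nu,\lambda)\,.
\]
By the orthogonality of matrix coefficients, terms with different $\nu$ are
orthogonal with respect to the Haar measure, and
\[
  \int\frac{\|T_{\nu\lambda}(U_\nu)\|^2}{d\,d_\lambda}\,\ud U
  =\frac{\tr(T_{\nu\lambda}^\dag T_{\nu\lambda})}{d\,d_\lambda d_\nu}
  \leq\pi(\nu,\lambda)\,q(\nu,\lambda)\,.
\]
For fixed $\nu$ we apply the triangle inequality and then the Cauchy--Schwarz
inequality. Suppressing the arguments $(\nu,\lambda)$ we obtain
\begin{equation}
  F\leq\sum_\nu\Bigl(\sum_\lambda\sqrt{\pi q}\Bigr)^2
  \leq\sum_\nu\Bigl(\sum_\lambda\pi\,x^{-1/4}\Bigr)
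              \Bigl(\sum_\lambda q\,x^{1/4}\Bigr)\,.
\end{equation}
By \eqref{eq:pi} and the concavity of the fourth root the first factor is at
most $d^{-1/4}$. Lemma~\ref{lem:limit} with $m=n+d$ now yields
\begin{equation}
  F\leq\sqrt3\;d^{-1/4}\,\ue^{27(n+d)/d}\,,
\end{equation}
which is equivalent to \eqref{eq:lower}.
\end{proof}

As an example take $d=5$, so that
$(z_1,\dots,z_5)=(\frac15,\frac12,1,2,5)$. The ratios $\tau$ in the proof of
Corollary~\ref{cor:steps}(i) are $\frac25,\frac12,\frac12,\frac25$, and the
condition $(1-\tau)^j\leq\tau$ is met after $2,1,1,2$ rounds. The chain
\begin{equation}
  \delta_1=a_{1/5}\ \to_2\ a_{1/2}\ \to_1\ a_1\ \to_1\ a_2\ \to_2\ a_5\ \to_1\ \delta_5
\end{equation}
has seven rounds and gives an exact circuit with $31$ queries. For a unitary
on twenty qubits, $d=2^{20}$, Theorem~\ref{thm:main} guarantees fewer than
$6\cdot10^7$ queries, whereas $\frac\pi2d^2$ exceeds $10^{12}$.

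\section*{Appendix}

We prove Lemma~\ref{lem:limit} by constructing a weight on marked diagrams
whose total does not increase in any cell. The weight grows with the position
of the mark, and it is damped by every column which reaches down to a
comparable or lower position.

It is convenient to add $8$ to all positions. We denote these \emph{shifted
positions} by $X$ and $Y$, and note that they are at least $9$. For a diagram
$\nu$ with column heights $\eta_1,\eta_2,\dots$ and $t\geq0$ put
\begin{equation}
  N_\nu(t)=\frac{27}{d}\sum_j\eta_j\,
  \min\Bigl\{1,\sqrt{\frac{t}{d+j-\eta_j+8}}\Bigr\}\,,\qquad
  W_\nu(X)=\frac14\int_0^X\ue^{-N_\nu(t)}\,t^{-3/4}\,\ud t\,.
\end{equation}
The function $N_\nu(t)$ is non-decreasing in $t$, it does not decrease when a
box is added to $\nu$, and $0\leq N_\nu\leq27|\nu|/d$. We define the weight of
a marked diagram as $w(\nu,\lambda)=W_\nu(x(\nu,\lambda)+8)$. Then
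\begin{equation}\label{eq:wbounds}
  w([0,1])\leq9^{1/4}=\sqrt3\qquad\text{and}\qquad
  w(\nu,\lambda)\geq x(\nu,\lambda)^{1/4}\,\ue^{-27|\lambda|/d}\,.
\end{equation}
We will show that for every flow and every cell $(\nu,\mu)$
\begin{equation}\label{eq:cell}
  \sum_\kappa w(\kappa,\mu)\,\|\hat c_{\nu\kappa\mu}\|^2
  \leq\sum_\lambda w(\nu,\lambda)\,\|c_{\nu\lambda\mu}\|^2\,.
\end{equation}
Summation over all cells then shows that $\delta_{[0,1]}\flow q$ implies
$\sum qw\leq w([0,1])$, and Lemma~\ref{lem:limit} follows from
\eqref{eq:wbounds}.

We begin with the effect of one additional box. Let $\kappa$ arise from $\nu$
by adding a box in row $\eta$ and column $j$, with shifted position
$Y=d+j-\eta+8$. We have $1-\sqrt{Y/(Y+1)}\geq1/(2Y+2)\geq1/(3Y)$ and
$Y+\eta-1\geq d$. For $t\leq Y$ this gives
\begin{align*}
  N_\kappa(t)-N_\nu(t)
  &=\frac{27}{d}\sqrt{\frac tY}\,
    \Bigl[1+(\eta-1)\Bigl(1-\sqrt{\frac{Y}{Y+1}}\,\Bigr)\Bigr]\\
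  &\geq\frac{27}{d}\sqrt{\frac tY}\;\frac{Y+\eta-1}{3Y}
  \ \geq\ 9\,t^{1/2}\,Y^{-3/2}\,.
\end{align*}
The last expression is at most $9/Y\leq1$, and $1-\ue^{-y}\geq y/2$ for
$0\leq y\leq1$. Hence
\[
  \ue^{-N_\nu(t)}-\ue^{-N_\kappa(t)}\geq\tfrac92\,t^{1/2}\,Y^{-3/2}\,\ue^{-N_\nu(t)}\,.
\]
Integrating this and using that $N_\nu$ is non-decreasing we obtain
\begin{equation}\label{eq:gain}
  W_\nu(X)-W_\kappa(X)\geq\tfrac32\,\ue^{-N_\nu(X)}\,X^{3/4}\,Y^{-3/2}
  \qquad\text{for }X\leq Y\,.
\end{equation}
The monotonicity of $N_\nu$ also bounds the effect of moving the mark. For
arbitrary $X\leq Y$,
\begin{equation}\label{eq:loss}
  0\leq W_\nu(Y)-W_\nu(X)\leq\ue^{-N_\nu(X)}\bigl(Y^{1/4}-X^{1/4}\bigr)
  \leq\ue^{-N_\nu(X)}\,(Y-X)\,Y^{-3/4}\,.
\end{equation}

Consider first a cell with a single middle diagram $\lambda$, and let $X$ be
the shifted position of the box added to $\nu$. The second box has shifted
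position $X\pm1$, and \eqref{eq:cell} amounts to
$W_\lambda(X\pm1)\leq W_\nu(X)$. For the lower sign this follows from
$N_\lambda\geq N_\nu$. For the upper sign we apply \eqref{eq:loss} to $\lambda$
and then \eqref{eq:gain} with $Y=X$,
\[
  W_\lambda(X+1)\leq W_\lambda(X)+\ue^{-N_\nu(X)}X^{-3/4}\leq W_\nu(X)\,.
\]

Now consider a cell with two middle diagrams $\lambda$ and $\lambda'$, which
arise from $\nu$ by adding boxes with shifted positions $X$ and $Y=X+r$,
respectively, where $r\geq2$. We abbreviate
\[
  u=\|\hat c_{\nu\lambda'\mu}\|\,,\quad v=\|\hat c_{\nu\lambda\mu}\|\,,\quad
  \omega=\ue^{-N_\nu(X)}\,,\quad\Delta=W_\nu(Y)-W_\nu(X)\,.
\]
The marked box of $(\lambda',\mu)$ is the one at $X$, and that of
$(\lambda,\mu)$ is the one at $Y$. The left-hand side of \eqref{eq:cell} is
therefore
\[
  W_{\lambda'}(X)\,u^2+W_\lambda(Y)\,v^2\,.
\]
By Lemma~\ref{lem:young} we have
$\|c_{\nu\lambda\mu}\|^2+\|c_{\nu\lambda'\mu}\|^2=u^2+v^2$ and
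\[
  \|c_{\nu\lambda'\mu}\|^2\geq\Bigl(\sqrt{1-r^{-2}}\;v-\frac ur\Bigr)^2
  \geq v^2-\frac{v^2}{r^2}-\frac{2uv}{r}\,.
\]
Since $\Delta\geq0$, the right-hand side of \eqref{eq:cell} satisfies
\[
  W_\nu(X)(u^2+v^2)+\Delta\,\|c_{\nu\lambda'\mu}\|^2
  \geq W_\nu(X)\,u^2+W_\nu(Y)\,v^2-\frac{\Delta}{r}\Bigl(\frac{v^2}{r}+2uv\Bigr)\,.
\]
From \eqref{eq:gain}, \eqref{eq:loss} and $N_\lambda\geq N_\nu$ we get
\begin{align*}
  W_\nu(X)-W_{\lambda'}(X)&\geq\tfrac32\,\omega\,X^{3/4}Y^{-3/2}\,,\\
  W_\nu(Y)-W_\lambda(Y)&\geq W_\nu(X)-W_\lambda(X)\geq\tfrac32\,\omega\,X^{-3/4}\,,\\
  \Delta/r&\leq\omega\,Y^{-3/4}\,.
\end{align*}
Finally, $Y^{-3/4}/r\leq\frac12X^{-3/4}$. The right-hand side of
\eqref{eq:cell} thus exceeds the left-hand side by at least
\[
  \omega\Bigl(X^{3/4}Y^{-3/2}u^2+X^{-3/4}v^2-2\,Y^{-3/4}uv\Bigr)
  =\omega\Bigl(X^{3/8}Y^{-3/4}u-X^{-3/8}v\Bigr)^2\geq0\,.
\]
This establishes \eqref{eq:cell} and with it Lemma~\ref{lem:limit}.\hfill$\square$

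\end{document}
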